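# A short proof of the Gogolev–Lafont theorem, with an arbitrary second factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gogolev and Lafont proved that products of certain aspherical manifolds $M$ with an infranilmanifold $N$ carry no Anosov diffeomorphism. We give a short proof that works for every closed manifold $N$. For an Anosov diffeomorphism with orientable invariant bundles, the largest eigenvalues on cohomology occur in only one degree. On $M\times N$ they would have to occur in two.

## 1. Introduction

Unless stated otherwise, manifolds are smooth, closed and connected. A $C^1$ diffeomorphism $f$ of a Riemannian manifold $X$ is *Anosov* if there is a continuous invariant splitting $TX=E^s\oplus E^u$ such that $\|Df^n|_{E^s}\|$ and $\|Df^{-n}|_{E^u}\|$ decay uniformly and exponentially as $n\to\infty$. We never assume transitivity.

### Previous results

**Theorem (Gogolev–Lafont [GL]).** *Let $N$ be an infranilmanifold and let $M$ be an aspherical manifold of positive dimension. Suppose that $\Gamma=\pi_1M$ has these properties: (i) $\Gamma$ is Hopfian; (ii) $\operatorname{Out}(\Gamma)$ is finite; (iii) the intersection of all maximal nilpotent subgroups of $\Gamma$ is trivial. Then $M\times N$ supports no Anosov diffeomorphism.*

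That $M$ is closed and of positive dimension is tacit in the statement in [GL]. Both assumptions are used in its proof.

Neofytidis [N2] removed (i), weakened (iii) to triviality of the centre, and allowed finitely many such factors $M$. The factor $N$ remains an infranilmanifold there. In [N1] he excluded *transitive* Anosov diffeomorphisms on products of a negatively curved manifold with a rational homology sphere.

To my knowledge, the dynamical argument of [GL] is the only one in the literature that gives their theorem in full. It builds a skew-product model using Mal'cev's theory and proves by Manning's method that the fibre map is hyperbolic. After a change of coordinates, it applies Franks' semiconjugacy theorem and finds a locally maximal hyperbolic set with infinitely many periodic points. Finally, it modifies a lift of the map, compactifies fibrewise, and reaches a contradiction on the product of $M$ with a sphere.

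### What is new

We give a proof that needs none of those steps. It uses no special property of $N$, so it proves more.

**Theorem A.** *Let $M$ be an aspherical manifold of positive dimension. Suppose that $\Gamma=\pi_1M$ has trivial centre and that every element of $\operatorname{Out}(\Gamma)$ has finite order. Then, for every closed manifold $N$, the product $M\times N$ supports no Anosov diffeomorphism.*

Theorem A contains the Gogolev–Lafont theorem. Indeed, if $H\le\Gamma$ is nilpotent, then so is $H\cdot Z(\Gamma)$. Hence the centre $Z(\Gamma)$ lies in every maximal nilpotent subgroup, and (iii) forces it to be trivial. The extension in [N2] also follows, by absorbing all but one of the factors into $N$.

The proof has three parts.

1. For an Anosov diffeomorphism with orientable invariant bundles, the spectral radius on cohomology is attained only in degree $\dim E^u$ (§2).
2. If a map of $M\times N$ preserves the projection to $M$ up to homotopy, and $M$ is orientable, then every eigenvalue occurs in two degrees that differ by $\dim M$ (§3).
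3. Under the hypotheses of Theorem A, every diffeomorphism has a power that preserves the projection up to homotopy (§4).

I do not claim the first statement as new. It belongs to the circle of ideas of Ruelle–Sullivan [RS] and Shub–Williams [SW], and it can be deduced from known volume-growth estimates [Ko, SX, YZ]. For smooth transitive maps, degree-by-degree spectral bounds appear in [Ga]. We prove it directly, using the "cross coordinates" associated with Shilnikov [Sh]. A block-triangular argument similar to the one in §3 was used for products of spheres in [GRH]. The new points are the comparison of the two degrees, which replaces the dynamical constructions of [GL], and the argument in §4, which removes all hypotheses on $N$.

### Results used without proof

Besides basic algebraic topology [H], we use two textbook facts. Both are also used in [GL], the second in a sharper form.

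**(L) The Lefschetz formula.** If $g\colon X\to X$ is $C^1$ and $I-D_xg$ is invertible at every fixed point $x$, then
$$\sum_{g(x)=x}\operatorname{sign}\det(I-D_xg)=\sum_k(-1)^k\operatorname{tr}\big(g^*|H^k(X)\big).$$
Here and below, cohomology has complex coefficients.

**(B) Bowen's formula** ([B]; see also [KH, §18.5]). For every Anosov diffeomorphism $f$, transitive or not, the topological entropy is
$$h=\limsup_{n\to\infty}\tfrac1n\log\#\operatorname{Fix}(f^n).$$

Recall the definition of $h$. Let $r_n(\delta)$ be the least number of *Bowen balls*
$$B_n(x,\delta)=\{y: d(f^ix,f^iy)<\delta\text{ for }0\le i\le n\}$$
needed to cover $X$. Then $h=\sup_{\delta>0}\limsup_n\frac1n\log r_n(\delta)$.

## 2. The largest eigenvalues occur in one degree

**Proposition 1.** *Let $f$ be an Anosov diffeomorphism of $X$, with $X$ and $E^u$ orientable. Let $u=\dim E^u$, and let $\rho$ be the spectral radius of $f^*$ on $H^*(X)$. If $k\ne u$, then every eigenvalue $\mu$ of $f^*$ on $H^k(X)$ satisfies $|\mu|<\rho$.*

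*Proof.* The statement is unchanged if we replace $f$ by a positive power. So assume that $f$ preserves an orientation of $E^u$ and that
$$\|Df|_{E^s}\|\le\tfrac14,\qquad \|Df^{-1}|_{E^u}\|\le\tfrac14 .$$
We show that $2|\mu|\le e^h\le\rho$.

**Step 1: $e^h\le\rho$.** At a fixed point of $f^n$, let $S$ and $T$ be the restrictions of $Df^n$ to $E^s$ and $E^u$. Then
$$\det(I-Df^n)=(-1)^u\det T\cdot\det(I-S)\cdot\det(I-T^{-1}).$$
This has sign $(-1)^u$, because $\det T>0$ and both $S$ and $T^{-1}$ are contractions. By (L), $\#\operatorname{Fix}(f^n)\le\rho^n\dim H^*(X)$. Now apply (B).

**Step 2: coordinates near an orbit segment.** We label each nearby orbit by its stable coordinate at the start and its unstable coordinate at the end.

For a tangent vector $v=v^s+v^u$, put $|v|=\max(\|v^s\|,\|v^u\|)$. This norm is uniformly equivalent to the Riemannian norm. Let $Q_x=\{v\in T_xX:|v|<\varepsilon\}$. With respect to $|\cdot|$, the maps
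$$v\mapsto\big(\exp_{fx}^{-1}f(\exp_xv)\big)^s,\qquad v\mapsto\big(\exp_{f^{-1}x}^{-1}f^{-1}(\exp_xv)\big)^u$$
have derivatives of norm at most $\frac14$ at $0$. By compactness, we can fix $\varepsilon>0$ so that, for every $x$, both maps are $\frac12$-Lipschitz on $Q_x$ and $\exp_x$ embeds $Q_x$ with uniformly bounded derivative.

Given $x\in X$ and $n\ge1$, consider the open set
$$U=U_n(x)=\{y: f^iy\in\exp_{f^ix}(Q_{f^ix})\text{ for }0\le i\le n\}.$$
For $y\in U$, put $y_i=\exp_{f^ix}^{-1}(f^iy)$, and define
$$\Psi\colon U\to E^s_x\times E^u_{f^nx},\qquad \Psi(y)=(y_0^s,\,y_n^u).$$
Let $y,z\in U$ and $v_i=y_i-z_i$. The Lipschitz bounds give
$$\|v_{i+1}^s\|\le\tfrac12|v_i|,\qquad \|v_i^u\|\le\tfrac12|v_{i+1}|\qquad(0\le i<n).\tag{1}$$
We claim that
$$|v_0|\le\max\big(\|v_0^s\|,\ 2^{-n}\|v_n^u\|\big),\qquad |v_n|\le\max\big(2^{-n}\|v_0^s\|,\ \|v_n^u\|\big).\tag{2}$$

Suppose that $\|v_i^u\|>\|v_i^s\|$ for some $i<n$. Then (1) gives $|v_{i+1}|\ge2|v_i|>\|v_{i+1}^s\|$. So the unstable component also dominates at time $i+1$, and it has at least doubled. By induction, either $|v_0|=\|v_0^s\|$ or $\|v_n^u\|\ge2^n|v_0|$. This is the first inequality in (2). The second follows by reversing time and exchanging $s$ and $u$, which leaves (1) unchanged.

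By (2), $\Psi$ is injective. Letting $z$ tend to $y$ along a curve, we see that (2) also holds when $v_0,v_n$ are the derivatives of $y_0,y_n$ along that curve. Hence $D\Psi$ is injective too. So $\Psi$ is a $C^1$ diffeomorphism onto an open subset $W$ of a product of two $\varepsilon$-balls.

Let $\Phi=\Psi^{-1}$. For a unit vector $e$ in either factor, the derivative form of (2) gives
$$\begin{aligned}
\|D\Phi\,e\|&\le C, & \|D(f^n\circ\Phi)\,e\|&\le C2^{-n} &&\text{if } e\in E^s_x,\\
\|D\Phi\,e\|&\le C2^{-n}, & \|D(f^n\circ\Phi)\,e\|&\le C &&\text{if } e\in E^u_{f^nx}.
\end{aligned}\tag{3}$$
These bounds hold throughout $W$, with $C$ independent of $x$ and $n$.

**Step 3: $2|\mu|\le e^h$.** Let $\alpha$ be a smooth closed $k$-form representing an eigenvector for $\mu$. By Poincaré duality, there is a smooth closed form $\beta$ of complementary degree with $\int_X\alpha\wedge\beta=1$. Then
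$$\mu^n=\int_X(f^n)^*\alpha\wedge\beta.\tag{4}$$
(If $f$ is only $C^1$, this follows by approximating $f^n$ in the $C^1$ topology by smooth maps.)

The pullback of the integrand by $\Phi$ is $(f^n\circ\Phi)^*\alpha\wedge\Phi^*\beta$. Evaluate it on the union of an orthonormal basis of $E^s_x$ and one of $E^u_{f^nx}$. The result is a signed sum over the ways of giving $k$ of these vectors to $(f^n\circ\Phi)^*\alpha$ and the rest to $\Phi^*\beta$.

- If $k>u$, then $(f^n\circ\Phi)^*\alpha$ always receives a stable vector.
- If $k<u$, then $\Phi^*\beta$ always receives an unstable vector.

In both cases every term is $O(2^{-n})$, by (3). Since the volume of $W$ is uniformly bounded,
$$\int_{U_n(x)}\big|(f^n)^*\alpha\wedge\beta\big|\le C'2^{-n},\tag{5}$$
with $C'$ independent of $x$ and $n$.

Choose $\delta>0$ so that $\exp_x(Q_x)$ contains the $\delta$-ball about $x$, for every $x$. Then $U_n(x)\supset B_n(x,\delta)$, so $X$ is covered by $r_n(\delta)$ of the sets $U_n(x)$. By (4) and (5),
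$$|\mu|^n\le C'2^{-n}r_n(\delta).$$
Taking $n$th roots and letting $n\to\infty$ gives $2|\mu|\le e^h$. ∎

## 3. On a product they occur in two degrees

From now on, $X=M\times N$, the map $p\colon X\to M$ is the projection, and $m=\dim M>0$. The next statement holds for all such $M$ and $N$.

**Proposition 2.** *No Anosov diffeomorphism $f$ of $M\times N$ satisfies $p\circ f\simeq p$.*

*Proof.* Suppose that $f$ is one. We first arrange that $M$, $X$ and $E^u$ are orientable.

For a manifold $Y$, let $Y'\to Y$ be the finite regular cover given by the kernel of $\pi_1Y\to H_1(Y;\mathbb Z/2)$. This kernel is characteristic, so diffeomorphisms lift. Every homomorphism to $\mathbb Z/2$ vanishes on it, so every real vector bundle on $Y$ becomes orientable on $Y'$. Also, $X'=M'\times N'$.

Lift $f$ to an Anosov diffeomorphism $f'$ of $X'$, and let $p'\colon X'\to M'$ be the projection. Lifting the homotopy $p\circ f\simeq p$ gives $p'\circ f'\simeq t\circ p'$ for some deck transformation $t$ of $M'$. The deck group is $H_1(M;\mathbb Z/2)$, so $t^2=\mathrm{id}$ and $p'\circ(f')^2\simeq p'$. Replacing $M,N,f$ by $M',N',(f')^2$ gives the required orientability.

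By the Künneth formula, $H^*(X)=H^*(M)\otimes H^*(N)$. Define a degree-preserving linear map $L$ of $H^*(N)$ by
$$f^*(1\otimes b)\equiv1\otimes Lb \pmod{H^{>0}(M)\otimes H^*(N)}.$$
Since $p\circ f\simeq p$, we have $f^*(a\otimes1)=a\otimes1$. Since $f^*$ preserves cup products, for $a\in H^i(M)$ we get
$$f^*(a\otimes b)\equiv a\otimes Lb \pmod{H^{>i}(M)\otimes H^*(N)}.$$
So $f^*$ is block triangular on $H^k(X)=\bigoplus_iH^i(M)\otimes H^{k-i}(N)$, with diagonal blocks $\mathrm{id}\otimes L$.

Let $\mu$ be an eigenvalue of $f^*$ of maximal modulus. It is an eigenvalue of $L$ on some $H^j(N)$. Both $H^0(M)$ and $H^m(M)$ are nonzero, so $\mu$ is an eigenvalue of $f^*$ on both $H^j(X)$ and $H^{j+m}(X)$. Proposition 1 gives $j=u=j+m$, which contradicts $m>0$. ∎

## 4. Some power preserves the projection

**Lemma 3.** *Let $M$ be as in Theorem A, and let $f$ be any diffeomorphism of $M\times N$. Then $p\circ f^r\simeq p$ for some $r\ge1$.*

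*Proof.* After passing to a power, we may assume that $f$ acts trivially on the finite group $H_m(X;\mathbb Z/2)$. Write $\pi_1X=\Gamma\times G$ with $G=\pi_1N$. Let $\varphi$ be the automorphism induced by $f$, which is defined up to conjugation. The subgroups
$$A=p_\#\varphi(\Gamma),\qquad B=p_\#\varphi(G)$$
commute with each other and generate $\Gamma$. Their intersection is therefore central, hence trivial. So $\Gamma=A\times B$.

Let $\iota\colon M\to X$ be the inclusion of a slice $M\times\{\mathrm{pt}\}$. The map $p\circ f\circ\iota$ acts as the identity on $H_m(M;\mathbb Z/2)\ne0$, and it lifts to the connected cover of $M$ corresponding to $A$. That cover thus has nonzero top homology, so it is compact [H, Prop. 3.29]. Hence $B\cong\Gamma/A$ is finite. The fundamental group of an aspherical manifold is torsion-free [H, Prop. 2.45], so $B$ is trivial. In other words, $\varphi(G)\subset G$.

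The same argument applies to $f^{-1}$, so $\varphi(G)=G$. Thus $p_\#\circ\varphi=\theta\circ p_\#$ for an automorphism $\theta$ of $\Gamma$. By hypothesis, $\theta^r$ is inner for some $r\ge1$. The maps $p\circ f^r$ and $p$ then induce conjugate homomorphisms on $\pi_1$. Since $M$ is aspherical, they are homotopic. ∎

**Proof of Theorem A.** If $f$ were an Anosov diffeomorphism of $M\times N$, then Lemma 3 would give an Anosov diffeomorphism $f^r$ with $p\circ f^r\simeq p$. This contradicts Proposition 2. ∎

**Remark.** The hypothesis on the centre cannot simply be dropped, as $M=N=S^1$ shows.

## References

- **[B]** R. Bowen, *Topological entropy and Axiom A*, in Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970, 23–41.
- **[Ga]** D. Galli, *A cohomological approach to Ruelle–Pollicott resonances and speed of mixing of Anosov diffeomorphisms*, arXiv:2405.17045.
- **[GL]** A. Gogolev and J.-F. Lafont, *Aspherical products which do not support Anosov diffeomorphisms*, Ann. Henri Poincaré 17 (2016); arXiv:1511.00261.
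- **[GRH]** A. Gogolev and F. Rodriguez Hertz, *Manifolds with higher homotopy which do not support Anosov diffeomorphisms*, Bull. Lond. Math. Soc. 46 (2014), 349–366.
- **[H]** A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
- **[KH]** A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
- **[Ko]** O. S. Kozlovski, *An integral formula for topological entropy of $C^\infty$ maps*, Ergodic Theory Dynam. Systems 18 (1998), 405–424.
- **[N1]** C. Neofytidis, *Anosov diffeomorphisms of products I. Negative curvature and rational homology spheres*, arXiv:1709.05511.
- **[N2]** C. Neofytidis, *Anosov diffeomorphisms of products II. Aspherical manifolds*, J. Pure Appl. Algebra 224 (2020); arXiv:1806.03447.
- **[RS]** D. Ruelle and D. Sullivan, *Currents, flows and diffeomorphisms*, Topology 14 (1975), 319–327.
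- **[Sh]** L. P. Shilnikov, *On a Poincaré–Birkhoff problem*, Math. USSR-Sb. 3 (1967), 353–371.
- **[SW]** M. Shub and R. F. Williams, *Entropy and stability*, Topology 14 (1975), 329–338.
- **[SX]** R. Saghin and Z. Xia, *The entropy conjecture for partially hyperbolic diffeomorphisms with 1-D center*, Topology Appl. 157 (2010), 29–34.
- **[YZ]** D. Yang and Y. Zang, *Volume growth and topological entropy of certain partially hyperbolic systems*, arXiv:2012.07569.
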